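# Linear Time Approximation for 3-Dimensional Matching and $k$-Set Packing via Color Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $k$-Set Packing: given $m$ sets of size at most $k$, find as many pairwise disjoint ones as possible. The case $k=3$ contains 3-Dimensional Matching. Local search approximates the problem within $(k+1)/3+\varepsilon$, which is $4/3+\varepsilon$ for $k=3$. The algorithms of Cygan and of Fürer and Yu reach this ratio with improvements of logarithmic size, and the exponent of their running time grows with $1/\varepsilon$. We obtain the same ratio in randomized time $f(k,\varepsilon)\cdot m$. Our algorithm uses Color Coding to collect constant-size fragments of improvements, balances them with a potential function, and joins a random sample of them into one improvement of linear size. It also runs in the streaming model with a constant number of passes and $O(\mathrm{OPT})$ words of space, and it can be made deterministic at the cost of polylogarithmic factors.

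## 1 Introduction

In $k$-Set Packing we are given a family $\mathcal F$ of $m$ non-empty subsets of a universe $U$, each of size at most $k$. A *packing* is a subfamily of pairwise disjoint sets, and $\mathrm{OPT}$ is the largest size of a packing. For $k=2$ this is the matching problem. For $k=3$ it contains 3-Dimensional Matching and is NP-hard.

A maximal packing is a $k$-approximation and can be found in linear time. Local search gives much better ratios, but at a high cost. Cygan [6] reached $(k+1)/3+\varepsilon$ in polynomial time, with an exponent that is exponential in $1/\varepsilon$. Fürer and Yu [9] lowered the running time to $m^{O(1/\varepsilon^2)}$ for fixed $k$. For 3-Dimensional Matching, $4/3+\varepsilon$ is the best ratio we know of in the literature. To our knowledge, it was open whether this ratio can be achieved with an exponent independent of $\varepsilon$.

There are two obstacles. Improvements of constant size only give the ratio $k/2+\varepsilon$ [11], and searching for an improvement of a given size is W[1]-hard [6]. We show that linear time is possible nevertheless.

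#### Summary of Results

Let $k\ge3$ and $\varepsilon>0$ be fixed.

- A $((k+1)/3+\varepsilon)$-approximation can be computed in time $O(m\log(1/\delta))$ with failure probability $\delta\le1/2$ (Theorem 19). In particular, 3-Dimensional Matching has a linear time $(4/3+\varepsilon)$-approximation. An element may occur in arbitrarily many sets.
- The same ratio can be achieved with $O(1)$ passes over an arbitrarily ordered stream and $O(\mathrm{OPT})$ words of space (Corollary 20).
- It can be achieved deterministically in time $m\log^{O(1)}m$ (Corollary 21).

The hidden constants depend on $k$ and $\varepsilon$ and are far too large for practical use.

#### Outline of New Techniques

Regard the members of the current packing as vertices, and regard a set that meets two of them as an edge. A subgraph with more edges than vertices is an improvement if its edges are disjoint as sets. Suppose the packing is far from optimal. With a more general notion of edge, there are then many easy improvements or a hidden graph with a linear surplus of edges. This graph may have no short cycles. Even if it has some, we cannot afford to search for them.

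We therefore collect only fragments of constant size: *links*, which are paths, and *hubs*, at which paths can be attached. Prices keep the number of attachment points close to the number of path ends. We forbid a new link to repeat the pair of ends of an earlier one, so that the links spread out. If the hidden graph has large girth, new links are always available. If it consists of small dense parts, then each part offers new links until the recorded pairs reveal its location.

Finally we sample a small fraction of the hubs. Because the links are spread out, nearly all sampled attachment points can still be joined. Because the sample is sparse, few of the chosen sets intersect.

#### Related Work

Hurkens and Schrijver [11] proved the ratio $k/2+\varepsilon$. With improvements of logarithmic size, Halldórsson [10] obtained $(k+2)/3$ and Cygan, Grandoni and Mastrolilli [7] obtained $(k+1)/3+\varepsilon$, both in quasi-polynomial time. The use of small subgraphs with more edges than vertices goes back to Berman and Fürer [3]. Sviridenko and Ward [15] and Cygan [6] achieved the two ratios in polynomial time using Color Coding [2].

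Our Lemma 15 is a variant of the analyses in [6, 7, 9], and our tails are adapted from the tail changes of [9]. Cygan [6] already uses exponential branching to avoid distant overlaps. Jansen, Lassota and Rohwedder [12] use colors to split a small augmenting step of an $n$-fold integer program into separate searches, one per color. Colors play the same role in Section 3. Our path search resembles McGregor's layered search for augmenting paths [13], and our quadratic potential is of the kind used in Blackwell's approachability theorem [4].

There is much recent work on the weighted problem [16, 18] and on the approximability as $k$ grows [19, 20]. Our contribution concerns time and space, and we do not claim that $(k+1)/3$ is the best polynomial time ratio for large $k$. The streaming algorithms for hypergraph matching in [5, 14] allow weights and have ratio about $k$.

#### Structure of the Document

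Section 2 fixes the notation. Section 3 shows how to find many copies of a small pattern. Section 4 uses this to collect hubs and links and rounds the collection. Section 5 proves that suitable hubs and links exist and derives the main results.

## 2 Preliminaries

Fix $k\ge3$ and a rational $\varepsilon\in(0,1]$. All constants in $O(\cdot)$ and $\Omega(\cdot)$ are computable from $k$ and $\varepsilon$, so our procedures may use them. We work on a word RAM and assume $U=\{1,\dots,|U|\}$ with $|U|\le km$.

Let $\mathcal A$ be the current packing and let $n=|\mathcal A|\ge\mathrm{OPT}/k$. The members of $\mathcal A$ are called *vertices*. For a set or a family of sets $X$, let $N(X)$ be the set of vertices that it meets. An *item* is an element of $U$ or a vertex. Each object below has a *support*, which is a set of items. Two objects are *disjoint* if their supports are disjoint. They *conflict* if their supports share an element of $U$.

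An event is *likely* if it has probability $\Omega(1)$. To *guess* means to choose uniformly among $O(1)$ options. We use three simple facts throughout.

- If a random variable is at most $O(n)$ and has expectation $\Omega(n)$, then it is likely $\Omega(n)$.
- If each of $O(1)$ steps likely succeeds given the success of the earlier ones, then likely all succeed.
- If objects have supports of size $O(1)$ and each item lies in $O(1)$ of them, then a constant fraction of the objects are pairwise disjoint.

Put $\Gamma=\lceil2k/\varepsilon\rceil$ and $\sigma=k(k^\Gamma+1)$.

**Definition 1.** A *tail* is a set $T$ of vertices in which each $v$ has a set $\mu(v)\in\mathcal F$ and a level in $\{1,\dots,\Gamma\}$. The sets $\mu(v)$ must be pairwise disjoint. Moreover, $v\in N(\mu(v))$, and all other vertices of $N(\mu(v))$ must lie in $T$ and have a lower level than $v$.

A *swap* consists of a set $S\in\mathcal F$, its *head*, and a tail $T$ with $|T|\le k^\Gamma$ whose sets are disjoint from $S$. Its *ends* are the vertices in $N(S)\setminus T$. Its *interior* consists of $T$ and the elements of $S$ and of the sets $\mu(v)$. Its support consists of the interior and the ends.

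A swap has at most $\sigma$ elements and a support of size at most $2\sigma$.

Let $T$ be a tail of any size and let $S$ be disjoint from its sets. Start with $N(S)\cap T$ and repeatedly add $N(\mu(v))$ for each vertex $v$ obtained. Levels decrease, so this gives at most $k\sum_{i<\Gamma}(k-1)^i\le k^\Gamma$ vertices. They form a swap $\langle S,T\rangle$ with head $S$ and ends $N(S)\setminus T$.

If $S$ ranges over a packing, then each item lies in $O(1)$ of the swaps $\langle S,T\rangle$. Indeed, the heads and the sets of $T$ together form a packing. Its intersection graph with $\mathcal A$ has degree at most $k$, and each swap lies within distance $2\Gamma+1$ of its head in this graph.

**Lemma 2.** Given $r$ swaps without conflicts whose ends all lie in a set $Y$, we obtain a packing of size at least $n+r-|Y|$.

*Proof.* Let $T_1,\dots,T_r$ be the tails and let $X$ be the packing formed by all sets of the swaps. Then $|X|=r+\sum_i|T_i|$ and $N(X)\subseteq Y\cup\bigcup_iT_i$. Take $(\mathcal A\setminus N(X))\cup X$. ∎

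**Definition 3.** An *exchange graph* is a multigraph $(V,E)$ with $V\subseteq\mathcal A$, in which each edge is a swap with exactly two ends and joins these ends. The interiors of the edges must be disjoint from each other and from $V$. The support consists of $V$ and all interiors. The *surplus* is $|E|-|V|$.

An exchange graph has degree at most $k$, since the heads of the edges at a vertex are disjoint and meet that vertex. Vertex-disjoint subgraphs of an exchange graph have disjoint supports.

We need two known results. The second is used only for derandomization.

**Theorem 4 ([17, 8]).** A simple graph with $r$ edges and maximum degree $\Delta$ has a matching of size at least $r/(\Delta+1)$. For fixed $\eta>0$, a matching of at least $1-\eta$ times the maximum size can be computed deterministically in linear time.

**Theorem 5 ([1]).** For fixed $t$ and $\beta>0$, one can compute in time $r\log^{O(1)}r$ a list of $\log^{O(1)}r$ strings in $\{0,1\}^r$ such that any $t$ bits of a random string from the list are within statistical distance $\beta$ of uniform.

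## 3 Efficient Computation of Small Patterns

Each statement in this section assumes a family of *witnesses*, which is unknown to the procedure. If there are no witnesses, the procedure still takes time $O(m)$ and returns valid objects, but possibly few.

**Lemma 6.** Consider a list of $O(m)$ candidates, each with a support of size $O(1)$ and one of $O(n)$ keys. Suppose $\Omega(n)$ of them, the witnesses, are pairwise disjoint and have distinct keys. In one scan we can select pairwise disjoint candidates with distinct keys such that likely the keys of $\Omega(n)$ witnesses are selected.

*Proof.* Let there be at most $\kappa n$ keys and at least $\gamma n$ witnesses, and let supports have size at most $t$. Open $C=\lceil2t\kappa/\gamma\rceil$ bins. Skip a candidate if its key is already stored in some bin. Otherwise store it in the first bin whose members are all disjoint from it, if there is one.

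A witness whose key is never stored meets a stored candidate in each of the $C$ bins. At most $\kappa n$ candidates are stored, and each meets at most $t$ witnesses. So there are at most $t\kappa n/C\le\gamma n/2$ such witnesses. Hence some bin contains the keys of at least $\gamma n/(2C)$ witnesses. We guess this bin. ∎

There may be too many swaps to list. The next lemma replaces their tails by parts of one common tail.

**Lemma 7.** Let $Z$ be a set of items. Suppose there are $\Omega(n)$ pairwise disjoint witness swaps with interiors in $Z$. In time $O(m)$ we can list at most $m$ swaps with interiors in $Z$ such that the following is likely. For $\Omega(n)$ witnesses the list contains a substitute with the same ends, and these substitutes are pairwise disjoint.

*Proof.* Write the tail of each witness as $v_1,\dots,v_t$, sorted by level. Guess $t$ and the levels $\lambda_1\le\dots\le\lambda_t$ shared by a constant fraction of the witnesses. Give each item a random color in $\{0,\dots,t\}$. Call such a witness *alive* if its ends and the elements of its head have color $0$, and $v_i$ and the elements of $\mu(v_i)$ have color $i$ for every $i$. Likely $\Omega(n)$ witnesses are alive.

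For $i=1,\dots,t$ we compute a set $T_i$ as follows. A candidate is a pair $(v,S)$ with $v\in N(S)$ such that

- $v$ and all elements of $S$ lie in $Z$ and have color $i$, and
- every other vertex of $N(S)$ lies in some $T_{i'}$ with $\lambda_{i'}<\lambda_i$.

Its key is $v$ and its support is $S$. Each alive witness supplies the candidate $(v_i,\mu(v_i))$. Apply Lemma 6 and let $T_i$ be the set of selected keys. A witness stays alive if $v_i\in T_i$, and likely $\Omega(n)$ do.

The selected pairs make $T'=\bigcup_iT_i$ a tail, with level $\lambda_i$ on $T_i$. Sets from one stage are disjoint by selection, and sets from different stages have different colors. We list $\langle S,T'\rangle$ for every $S\in\mathcal F$ whose elements lie in $Z$ and have color $0$.

If $S$ is the head of an alive witness, then $\langle S,T'\rangle$ has the same ends as the witness. These heads form a packing. So each item lies in $O(1)$ of the substitutes, and a constant fraction of them are pairwise disjoint. ∎

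A *pattern* is a connected loopless multigraph $K$ of size $O(1)$, together with pairwise disjoint sets of items $Z_c$ for $c\in V(K)\cup E(K)$. A *copy* is an exchange graph isomorphic to $K$ in which the image of each vertex $x$ lies in $Z_x$ and the image of each edge $f$ has its interior in $Z_f$.

**Theorem 8.** Suppose a pattern has $\Omega(n)$ pairwise disjoint witness copies. In each of the following cases we can compute pairwise disjoint copies in time $O(m)$.

1. $K$ is a path. Then likely we obtain $\Omega(n)$ copies.
2. We are given a graph $\Pi$ of degree $O(1)$ on $\mathcal A$ in which the ends of every witness edge are adjacent. Then likely $\Omega(n)$ of our copies have the same vertex set as a witness.

*Proof.* If $K$ is a single vertex $x$, return the vertices in $Z_x$. Otherwise we process the edges $f=xy$ of $K$ in turn. Initially all witnesses are alive. For $f$, apply Lemma 7 to $Z_f$ and the images of $f$ in the alive witnesses. Keep the listed swaps that have exactly two ends, one in $Z_x$ and one in $Z_y$. Then apply Lemma 6 as described below, with the substitutes as witnesses. The selected swaps of all stages form an exchange graph, and those of one stage form a matching in it.

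In case 1, let the path be $x_0,\dots,x_r$ and put $Y_0=Z_{x_0}$. In stage $i$ the candidates are the swaps that join $Y_{i-1}$ to $Z_{x_i}$, and the key is the end in $Z_{x_i}$. Let $Y_i$ be the set of selected keys. A witness stays alive if its image of $x_i$ lies in $Y_i$. Likely $|Y_r|=\Omega(n)$. Following the matchings backwards from $Y_r$ gives that many disjoint copies.

In case 2, the candidates are the swaps whose ends are adjacent in $\Pi$, and the key is the pair of ends. There are $O(n)$ keys. A witness stays alive if its pair is selected, and likely $\Omega(n)$ witnesses survive all stages. Each stage gives a matching, so the vertices of a surviving witness span a component that is a copy. We return all components that are copies. ∎

## 4 The Augmentation Algorithm

A *setting* consists of a rational constant $\alpha\in(0,1]$ and positive integer constants $s,\ell,j,Q,\Lambda$. It determines

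$$\eta=\frac\alpha{18},\qquad d=\Big\lceil\frac s{\eta^3}\Big\rceil,\qquad M=\Big\lceil\frac s\alpha\Big\rceil,\qquad\tau=2\sigma(s+\ell),\qquad D=\Big\lceil\frac{4\sigma s^4d^2\ell^2\Lambda4^Q}{\eta^4}\Big\rceil .$$

We require that $j\ge8\sigma s^2d/\eta$ and that $Q$ is a power of two. Section 5 uses two different settings. For now fix one, together with a hash function $h:U\to\{1,\dots,Q\}$.

**Definition 9.** A *port* is a pair $(v,L)$ of a vertex $v$ and a non-empty *label* $L\subseteq\{1,\dots,Q\}$. A *piece* is a hub or a link, defined as follows.

- A *hub* is a connected exchange graph with at most $s$ vertices and at most $s$ edges, together with at most $s$ ports at its vertices. The labels are pairwise disjoint and contain no hash value of an element of the hub. If $\ell>1$, a hub must be a single vertex. The *value* of a hub is its surplus.
- A *link* is an exchange graph that is a path with $\ell$ edges, together with one port at each end. Counted from either port, the edges have *positions* $1,\dots,\ell$. All elements at positions up to $j$ must hash into the label of that port. The value of a link is $1$.

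The support of a piece is that of its graph and has size at most $\tau$. A hub and a link with a common port do not conflict. For $\ell=1$ this follows from the labels, and for $\ell>1$ the hub has no elements.

We build a multiset $\mathcal C$ of pieces, which may conflict with each other. Let $a_q$ and $b_q$ be the numbers of hubs and links in $\mathcal C$ that have port $q$. The *price* of $q$ is

$$y_q=(b_q-a_q)_+/M,\qquad\text{where }x_+=\max\{x,0\}.$$

The *reduced value* of a hub is its value plus the prices of its ports. For a link it is $1$ minus the prices of its ports. We need three more terms.

- An item is *full* if it lies in $\Lambda D$ pieces of $\mathcal C$.
- A pair of vertices is *known* if it is the pair of ends of a link in $\mathcal C$. These pairs form the *known graph*.
- For $j<i\le\ell$, an element is *frequent* at $(q,i)$ if more than $b_q/i^3$ links with port $q$ contain it at position $i$ from $q$. At most $\sigma i^3$ elements are frequent at $(q,i)$.

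**Definition 10.** A piece is *augmenting* for $\mathcal C$ if the following hold.

- (A1) Its reduced value is at least $2\alpha$.
- (A2) It contains no full item.
- (A3) If it is a hub, its vertices induce a connected subgraph of the known graph.
- (A4) If it is a link, its pair of ends is not known. Moreover, for both ports $q$ and all $i>j$, no element at position $i$ from $q$ is frequent at $(q,i)$.

A *collection* is a multiset obtained from the empty one by repeatedly adding an augmenting piece.

**Lemma 11.** Every collection $\mathcal C$ has the following properties.

- (C1) Its total value is at least $\alpha|\mathcal C|$.
- (C2) $b_q\le a_q+M$ for every port $q$. In particular, prices lie in $\{0,1/M,\dots,1\}$.
- (C3) Each item lies in at most $\Lambda D$ pieces.
- (C4) No two links have the same pair of ends.
- (C5) For $i>j$, at most $b_q/i^3+1$ links with port $q$ contain a given element at position $i$ from $q$.

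*Proof.* Consider the total value minus $\frac1{2M}\sum_q(b_q-a_q)_+^2$. For integers $x$ we have $(x+1)_+^2\le x_+^2+2x_++1$ and $(x-1)_+^2\le x_+^2-2x_++1$. So adding a piece raises this potential by at least its reduced value minus $s/M$, which is at least $\alpha$. This gives (C1).

By (A1), a link is added at $q$ only when $y_q<1$, which gives (C2). Property (C3) follows from (A2). Properties (C4) and (C5) follow from (A4), since $b_q$ never decreases. ∎

**Lemma 12.** If a collection has $\Omega(n)$ pairwise disjoint augmenting pieces, then in time $O(m)$ we likely extend it by $\Omega(n)$ pieces.

*Proof.* The *type* of a piece records whether it is a hub or a link, its abstract multigraph $K$, and the location, label and price of each port. There are $O(1)$ types. Guess one that is shared by $\Omega(n)$ of the given pieces, and take these pieces as witnesses.

Give each item a random color in $V(K)\cup E(K)\cup\{*\}$. Let $Z_c$ be the set of non-full items of color $c$, with the following removals.

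1. For an edge $f$, remove from $Z_f$ the elements whose hash value is not allowed in $f$ by Definition 9.
2. For a port with label $L$ at $x$, remove from $Z_x$ the vertices $v$ for which $(v,L)$ has the wrong price.
3. For a link with label $L$ at the end $x$, remove $v$ from $Z_x$ if a known neighbor of $v$ has the color of the other end. Also remove $v$ if, for some $i>j$, an element frequent at $((v,L),i)$ has the color of the $i$-th edge from $x$.

Rule 3 inspects $O(1)$ items per vertex. Suppose the support of a witness is colored according to $K$, and all other items inspected for its ends have color $*$. Then the witness is a copy, because it is augmenting. This event has probability $\Omega(1)$, so likely $\Omega(n)$ witnesses are copies.

For links we apply case 1 of Theorem 8. By the removals, every copy is an augmenting link. For hubs we apply case 2, where $\Pi$ joins the vertices at distance at most $s$ in the known graph. It has degree $O(1)$ by (C3), and it contains the required pairs by (A3). Every copy on the vertex set of a witness is an augmenting hub. We discard all copies that are not augmenting.

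Adding a piece changes only data attached to its own items. So pairwise disjoint augmenting pieces can be added one after another. ∎

#### Rounding a Collection

A collection of $Dn$ pieces has a large total value, but it uses elements many times. We now extract a part that has no conflicts.

**Lemma 13.** Given a collection with $|\mathcal C|=Dn$, in time $O(m)$ we likely obtain a packing of size $n+\Omega(n)$.

*Proof.* Put $R=\eta D/2^Q$ and $p=\eta/(sd\tau\Lambda D)$. Since $\tau\le4\sigma s\ell$, the choices of $D$ and $j$ give

$$R\ge\max\{M,1/\eta\},\qquad\frac d{pR^2}\le\frac\eta{s^2},\qquad2\sigma s^2d\Big(\frac2j+\frac{\ell^2}R\Big)\le\eta.\tag{1}$$

By (C3), a piece conflicts with at most $\tau\Lambda D=\eta/(sdp)$ pieces. Repeated members of $\mathcal C$ count as different pieces.

*Trimming.* Discard all links at ports with $a_q<R$. At every other port discard at most $M$ links, so that at most $a_q$ remain. There are at most $2^Qn$ ports, so by (C2) we lose at most $2^Qn(R+M)\le2\eta|\mathcal C|$ links. At a port with $a_q\ge R$ we originally had $b_q\le2a_q$. By (C5), the number of its links that contain a given element at position $i>j$ is at most

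$$a_q\,(2/i^3+1/R).\tag{2}$$

*Sampling.* A *slot* is a pair $(H,q)$ of a hub and one of its ports. A *triple* $(H,P,H')$ consists of a remaining link $P$ with ports $q,q'$, a hub $H$ with port $q$, and a different hub $H'$ with port $q'$. It joins the slots $(H,q)$ and $(H',q')$. By (C4), two slots lie in at most one common triple. So two hubs lie in at most $s^2$ common triples.

Sample each hub independently with probability $p$. For each triple toss an independent coin with success probability $d/(pa_qa_{q'})$, which is at most $\eta/s^2$ by (1). A triple is *active* if its coin succeeds and both its hubs are sampled. Counting the choices of hubs gives two facts.

- (F1) The expected number of active triples with a given remaining link lies between $(1-\eta)pd$ and $pd$.
- (F2) Given that $H$ is sampled, the expected number of active triples with slot $(H,q)$ and a given link is at most $d/a_q$.

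*Deleting conflicts.* Delete every sampled hub that conflicts with another sampled hub. Simultaneously delete every active triple for which one of the following holds.

- (a) Its two hubs conflict, or one of its three pieces conflicts with a third sampled hub.
- (b) One of its slots lies in more than $(1+2\eta)d$ active triples.
- (c) Its link equals or conflicts with the link of an active triple that shares no slot with it.

Put $u=\eta pd|\mathcal C|$. By (F1), a reason for deletion that applies to each active triple with conditional probability at most $\eta$ deletes at most $u$ triples in expectation. We show that the total is at most $9u$.

For (a), there are at most $|\mathcal C|\tau\Lambda D$ conflicting pairs of hubs. Each lies in at most $s^2$ triples, and each such triple is active with probability at most $p^2\eta/s^2$. This contributes at most $u$. Given that a triple is active, a conflicting third hub is sampled with probability at most $3\tau\Lambda Dp\le3\eta$. This contributes at most $3u$.

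For (b), condition on $(H,P,H')$ being active and consider the slot $(H,q)$. For each hub $H''\ne H,H'$, count the active triples that join this slot to $H''$. These counts are independent and at most $s$. By (F2) their sum has mean at most $d$, and hence variance at most $sd$. The hub $H'$ adds at most $s\le\eta d$ triples. By Chebyshev's inequality, the bound in (b) is exceeded with probability at most $s/(\eta^2d)\le\eta$. The two slots together contribute at most $2u$.

For (c), we distinguish by the number of hubs that the two triples share.

*No common hub.* The triples are independent. By (F1), the conditional probability of deletion is at most $\tau\Lambda D\cdot pd\le\eta$. This contributes at most $u$.

*Two common hubs.* There are at most $s^2$ choices for the second triple, and each needs its own coin to succeed. This contributes at most $u$.

*One common hub $H$.* The triples use different ports $q_1,q_2$ of $H$. Let their links $P_1,P_2$ share an element, at positions $i_1,i_2$ counted from these ports. The labels are disjoint, so $i=\max\{i_1,i_2\}>j$. If $i=i_1$, there are at most $a_{q_2}$ choices for $P_2$ and at most $\sigma i$ choices for the element, and then (2) bounds the choices for $P_1$. The case $i=i_2$ is symmetric. So the number of such pairs $(P_1,P_2)$ is at most

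$$2a_{q_1}a_{q_2}\sum_{j<i\le\ell}\sigma i\Big(\frac2{i^3}+\frac1R\Big)\le2\sigma a_{q_1}a_{q_2}\Big(\frac2j+\frac{\ell^2}R\Big).$$

Given that $H$ is sampled, the two triples are independent. By (F2), each pair $(P_1,P_2)$ therefore yields at most $pd^2/(a_{q_1}a_{q_2})$ pairs of active triples in expectation. Summing over at most $s^2|\mathcal C|$ choices of $(H,q_1,q_2)$ and using (1) gives at most $u$.

*Matching.* Let $Y$ be the number of surviving triples. They form a simple graph of degree at most $(1+2\eta)d$ on the slots of the surviving hubs. Theorem 4 gives a matching of size at least

$$\frac{(1-\eta)Y}{(1+3\eta)d}\ge(1-4\eta)\frac Yd .$$

The surviving hubs and the links of this matching have no conflicts. Each link contributes $\ell$ edges and at most $\ell-1$ vertices outside the hubs. By Lemma 2, the packing grows by at least

$$X=\sum_{H\text{ survives}}\operatorname{value}(H)+(1-4\eta)\frac Yd .$$

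Let $b$ be the number of links in $\mathcal C$ before trimming. The bounds above give $\mathbb E[Y]\ge pd\,(b-12\eta|\mathcal C|)$. A sampled hub has value at most $s$ and is deleted with probability at most $\eta/s$. With (C1) we obtain

$$\mathbb E[X]\ge p\Big(\sum_{\text{hubs }H}\operatorname{value}(H)+b-17\eta|\mathcal C|\Big)\ge\eta p|\mathcal C|=\Omega(n).$$

Since $X\le\mathrm{OPT}\le kn$, likely $X=\Omega(n)$. By (C3) there are $O(n)$ triples, and the fate of each hub and triple depends on $O(1)$ others. So the running time is linear. ∎

Call $h$ *productive* if every collection with fewer than $Dn$ pieces has $\Omega(n)$ pairwise disjoint augmenting pieces.

**Theorem 14.** Given a setting and a productive hash function, in time $O(m)$ we likely obtain a packing of size $n+\Omega(n)$.

*Proof.* Start with the empty collection. A constant number of applications of Lemma 12 likely reaches $Dn$ pieces. Stop at exactly this size and apply Lemma 13. If the size is not reached, return $\mathcal A$. ∎

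## 5 Existence of Augmenting Pieces

It remains to supply the witnesses when $\mathcal A$ is not yet a good approximation. The objects in the next two lemmas are used only in the analysis.

**Lemma 15.** If $\mathrm{OPT}\ge((k+1)/3+\varepsilon)n$, then there are $\Omega(n)$ pairwise disjoint swaps without ends, or there is an exchange graph with surplus at least $\varepsilon n$.

*Proof.* Let $\mathcal B$ be an optimal packing. For $i=1,\dots,\Gamma$, let $A_i$ consist of the vertices $v$ for which some $S\in\mathcal B$ satisfies

$$N(S)\setminus(A_1\cup\dots\cup A_{i-1})=\{v\}.$$

Choose such a set as $\mu(v)$ and give $v$ level $i$. The map $\mu$ is injective, since $v$ is the unique vertex of highest level in $N(\mu(v))$. The $A_i$ are disjoint, so $|A_i|\le n/\Gamma$ for some $i$. Let $T$ be the tail $A_1\cup\dots\cup A_{i-1}$, and let $V=\mathcal A\setminus T$.

Let $\mathcal B_r$ consist of the sets in $\mathcal B\setminus\mu(T)$ that meet exactly $r$ vertices of $V$. Each set in $\mathcal B_1$ meets a vertex of $A_i$, so $|\mathcal B_1|\le kn/\Gamma\le\varepsilon n/2$. Counting incidences with $V$ gives

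$$3(|\mathcal B|-|T|)\le k|V|+3|\mathcal B_0|+2|\mathcal B_1|+|\mathcal B_2|.$$

Since $3|\mathcal B|\ge(k+1)(|V|+|T|)+3\varepsilon n$, it follows that

$$3|\mathcal B_0|+|\mathcal B_2|\ge|V|+(k-2)|T|+2\varepsilon n.$$

If $|\mathcal B_0|\ge\varepsilon n/3$, then $\Omega(n)$ of the swaps $\langle S,T\rangle$ with $S\in\mathcal B_0$ are pairwise disjoint, and they have no ends.

Otherwise $|\mathcal B_2|\ge|V|+(k-2)|T|+\varepsilon n$. Consider the bipartite intersection graph between $T$ and $\mu(T)\cup\mathcal B_2$, and keep only the components that contain a member of $\mathcal B_2$. Suppose they contain $t$ vertices of $T$. Each $v$ is adjacent to $\mu(v)$, so they have $2t+|\mathcal B_2|$ nodes and at most $kt$ edges. Hence their number is at least

$$|\mathcal B_2|-(k-2)t\ge|V|+\varepsilon n.$$

Choose one $S\in\mathcal B_2$ in each component. The head, the tail vertices and the tail sets of $\langle S,T\rangle$ all belong to that component. So these swaps are the edges of an exchange graph on $V$. ∎

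Put $w=\lceil4/\varepsilon\rceil$. A *binocular* is a connected exchange graph with positive surplus. An exchange graph is *branching* if its minimum degree is at least $2$ and it has no path of $w$ vertices of degree $2$. Two parallel edges count as a cycle.

**Lemma 16.** Let $g$ be a constant. An exchange graph with surplus at least $\varepsilon n$ contains

1. $\Omega(n)$ pairwise disjoint binoculars with at most $2g+2w$ edges each, or
2. a branching subgraph with girth greater than $g$ and surplus at least $\varepsilon n/4$.

*Proof.* Let $s_0=2g+2w$. Take a maximal family of disjoint binoculars with at most $s_0$ edges each. If it has at least $\varepsilon n/(4ks_0)$ members, we are done. Otherwise delete their vertices. This removes at most $\varepsilon n/4$ edges.

Next delete all components with fewer than $w$ vertices. None has positive surplus, since it would contain a binocular with at most $w$ edges. Any two remaining cycles of length at most $g$ have distance greater than $2w$, since otherwise they would lie in a binocular with at most $s_0$ edges. Their neighborhoods of radius $w$ are therefore disjoint, and each has at least $w$ vertices. So there are at most $n/w\le\varepsilon n/4$ such cycles. Delete one edge from each.

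Finally, repeatedly delete a vertex of degree at most $1$ or a path of $w$ vertices of degree $2$. The first operation does not lower the surplus. The second lowers it by at most $1$ and occurs at most $n/w\le\varepsilon n/4$ times. ∎

Each of the two cases has its own setting. In both we use that a collection with fewer than $Dn$ pieces has at most $\tau n/\Lambda$ full items.

**Lemma 17.** For all constants $s_0$ and $\gamma>0$ there is a setting with the following property. If there are at least $\gamma n$ pairwise disjoint binoculars with at most $s_0$ edges each, then a random $h$ is productive with probability at least $1/2$.

*Proof.* Take $s=s_0$, $\alpha=1/(4s)$, $\ell=1$, $Q\ge4\sigma^2s^2$, $\Lambda=\lceil4\tau/\gamma\rceil$ and any admissible $j$. The function $h$ fails to be injective on the elements of a given binocular with probability at most $1/4$. So with probability at least $1/2$, it is injective on each of at least $\gamma n/2$ binoculars. Fix such an $h$ and any collection with fewer than $Dn$ pieces. At least $\gamma n/4$ of these binoculars contain no full item. We find an augmenting piece in each of them.

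Partition the vertices of the binocular into the components formed by those edges whose pair of ends is known. Each part, with all edges inside it, becomes a hub. Each edge $e$ between different parts becomes a link. Both its labels are the set of hash values of the elements of $e$, and we give its two ports to the two hubs that it joins.

By injectivity these are valid pieces, and they satisfy (A2)–(A4). In the sum of their reduced values the prices cancel. So this sum equals the surplus, which is at least $1$. There are at most $2s$ pieces, so one has reduced value at least $1/(2s)=2\alpha$. ∎

In the second case the order of the constants matters. The labels involve only $j$ steps, and $j$ does not depend on $\ell$. Thus $D$ is polynomial in $\ell$, while the number of paths of length $\ell$ is exponential.

**Lemma 18.** There are a constant $g$ and a setting with the following property. If there is a branching exchange graph $G=(V,E)$ with girth greater than $g$ and surplus at least $\varepsilon n/4$, then a random $h$ is productive with probability at least $1/2$.

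*Proof.* Let $\theta_i=2^{-\lfloor(i-1)/w\rfloor}$. Take $s=k$ and $\alpha=\varepsilon/(48k)$. Choose an admissible $j$ with

$$k\sigma\sum_{i>j}i^3\theta_i\le\alpha,$$

and then $Q\ge2\sigma^2k^{2j+2}/\alpha$. Put $\Lambda=\lceil\tau(k\ell+1)/\alpha\rceil$. As a function of $\ell$, the number $D$ now grows like $\ell^4$. So we can choose $\ell>j$ with $D\theta_\ell\le\alpha$. Let $g=2\ell$.

*Random walks.* Start with a directed edge $\vec e$ of $G$, and continue at each vertex along a uniformly chosen other edge. By the girth, walks of at most $\ell$ edges are paths. Moreover, different such walks from one vertex have different last vertices and different last edges.

A given walk with $i\le\ell$ edges has probability $\prod_v1/(\deg v-1)$, where the product is over its inner vertices. This is at most $\theta_i$ because $G$ is branching. It is also the same in both directions, and we call it the *weight* of the undirected path.

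One unit of mass on every directed edge is stationary for the walk. So the paths with $\ell$ edges have total weight $|E|$, and those through a given edge have total weight $\ell$.

*Candidates.* For a directed edge $\vec e$ leaving $v$, let $q(\vec e)=(v,L)$, where $L$ consists of the hash values of all elements in the first $j$ edges of walks starting with $\vec e$. Each path with $\ell$ edges becomes a link, with the ports given by its first edges from the two ends. Each $v\in V$ becomes a candidate hub of weight $1$, with the ports $q(\vec e)$ for all $\vec e$ leaving $v$.

This candidate is a valid hub if $h$ is injective on the at most $\sigma k^{j+1}$ elements within $j$ steps of $v$. The expected number of invalid hubs is at most $\alpha n/2$. So with probability at least $1/2$ there are at most $\alpha n$ of them. Fix such an $h$ and any collection with fewer than $Dn$ pieces.

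*Excluded candidates.* Condition (A3) is trivial for single vertices. A candidate that is invalid or violates (A2) or (A4) lies in one of four groups, each of weight at most $\alpha n$.

- Invalid hubs have weight at most $\alpha n$ by the choice of $h$.
- An item lies in candidates of weight at most $k\ell+1$. So those with a full item have weight at most $(k\ell+1)\tau n/\Lambda\le\alpha n$.
- Each of the fewer than $Dn$ known pairs is joined by at most one path with $\ell$ edges. These paths have weight at most $Dn\theta_\ell\le\alpha n$.
- An element lies in at most one edge of $G$. So the walk from $\vec e$ meets, at position $i$, an element frequent at $(q(\vec e),i)$ with probability at most $\sigma i^3\theta_i$. Summing over $i>j$ and over at most $kn$ directed edges gives at most $\alpha n$.

*Averaging.* Take the weighted sum of the reduced values of all candidates, using the formula $-1+\sum_{\vec e}y_{q(\vec e)}$ also for invalid hubs. For each $\vec e$, the price of $q(\vec e)$ is added with weight $1$ and subtracted with total weight $1$. So the sum equals $|E|-|V|\ge\varepsilon n/4$.

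Every reduced value is at most $k$, and the total weight is $|V|+|E|\le kn$. The excluded candidates contribute at most $4k\alpha n$ to the sum. Those violating (A1) contribute at most $2k\alpha n$. Together this is at most $\varepsilon n/8$. Hence the augmenting candidates have weight at least $\varepsilon n/(8k)$.

Each candidate has weight at most $1$, and each item lies in $O(1)$ candidates. So $\Omega(n)$ augmenting candidates are pairwise disjoint. ∎

**Theorem 19.** For fixed $k\ge3$ and $\varepsilon>0$, and any $0<\delta\le1/2$, there is an algorithm with running time $O(m\log(1/\delta))$ that always returns a packing. With probability at least $1-\delta$, this packing has size at least $\mathrm{OPT}/((k+1)/3+\varepsilon)$.

*Proof.* Take $g$ from Lemma 18. Apply Lemma 17 with the constants that Lemma 16 gives for this $g$. We start with a maximal packing and work in phases. A phase guesses one of three procedures.

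1. Apply Lemma 7 with $Z$ the set of all items. Greedily choose a maximal disjoint family of listed swaps without ends, and apply Lemma 2.
2. Draw $h$ at random and apply Theorem 14 in the setting of Lemma 17.
3. Draw $h$ at random and apply Theorem 14 in the setting of Lemma 18.

The result replaces $\mathcal A$ if it is larger. A phase takes time $O(m)$.

Suppose $\mathrm{OPT}>((k+1)/3+\varepsilon)n$. In the first case of Lemma 15, the list in procedure 1 likely contains $\Omega(n)$ disjoint swaps without ends. Each chosen swap meets at most $2\sigma$ of them, so we gain $\Omega(n)$ sets. In the second case, Lemmas 16–18 show that procedure 2 or 3 likely gains $\Omega(n)$ sets.

Thus there is a constant $c>0$ such that, until the ratio is reached, each phase multiplies $n$ by at least $1+c$ with probability at least $c$, whatever happened before. This can happen at most $\log_{1+c}k$ times. By a Chernoff bound, $O(\log(1/\delta))$ phases suffice. ∎

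The algorithm reads the input only in sequential scans and needs little independence. This gives the two remaining results.

**Corollary 20.** If the sets arrive in a stream in arbitrary order, the same ratio can be achieved with probability $1-\delta$ using $O(\log(1/\delta))$ passes and $O(\mathrm{OPT})$ words of $O(\log|U|)$ bits.

*Proof.* The analysis of $h$ and of the colorings in Lemmas 7 and 12 involves only $O(1)$ items at a time. We may therefore use $O(1)$-wise independent functions, given by random polynomials of constant degree over a field of characteristic two. They take $O(1)$ words. For the colorings it suffices that each color has probability $\Omega(1)$.

The family $\mathcal F$ is read only for the initial packing, in the scans of Lemma 6, and for the greedy choice in procedure 1. This is $O(1)$ passes per phase. The list of Lemma 7 need not be stored, since $\langle S,T'\rangle$ can be computed from $T'$ when $S$ arrives. Membership in a set $Z_c$ can be computed from the random functions and the collection. The packing, bins, tails, collection and triples have total size $O(n)$ and are kept in dictionaries. ∎

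**Corollary 21.** The same ratio can be achieved deterministically in time $m\log^{O(1)}m$, where the exponent of the logarithm depends on $k$ and $\varepsilon$.

*Proof.* A phase has $O(1)$ random steps. Guesses can be enumerated. For each other step, the analysis bounds the expectation of one of three quantities: the number of correctly colored witnesses, the number of objects on which $h$ is not injective, or the variable $X$ in Lemma 13. Each is a sum of $O(n)$ bounded terms, and each term depends on $O(1)$ random choices. In each case the argument tolerates an additive error of $c'n$ in the expectation, for some constant $c'>0$.

Simulate each random choice by $O(1)$ bits, up to a sufficiently small constant error. Draw these $O(m)$ bits from the list of Theorem 5, with sufficiently large $t$ and sufficiently small $\beta$. The expectation then changes by at most $c'n$, so some string in the list makes the step succeed.

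We try all $\log^{O(1)}m$ combinations of strings and guesses for the phase and keep the largest packing. Unless the ratio has been reached, this gains $\Omega(n)$ sets. Hence $O(1)$ phases suffice. ∎

## References

[1] N. Alon, O. Goldreich, J. Håstad, R. Peralta. Simple constructions of almost $k$-wise independent random variables. *Random Structures & Algorithms* 3, 1992.

[2] N. Alon, R. Yuster, U. Zwick. Color-coding. *J. ACM* 42, 1995.

[3] P. Berman, M. Fürer. Approximating maximum independent set in bounded degree graphs. SODA 1994.

[4] D. Blackwell. An analog of the minimax theorem for vector payoffs. *Pacific J. Math.* 6, 1956.

[5] A. Chakrabarti, S. Kale. Submodular maximization meets streaming: matchings, matroids, and more. arXiv:1309.2038.

[6] M. Cygan. Improved approximation for 3-dimensional matching via bounded pathwidth local search. FOCS 2013. arXiv:1304.1424.

[7] M. Cygan, F. Grandoni, M. Mastrolilli. How to sell hyperedges: the hypermatching assignment problem. SODA 2013.

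[8] R. Duan, S. Pettie. Linear-time approximation for maximum weight matching. *J. ACM* 61, 2014.

[9] M. Fürer, H. Yu. Approximating the $k$-set packing problem by local improvements. ISCO 2014. arXiv:1307.2262.

[10] M. M. Halldórsson. Approximating discrete collections via local improvements. SODA 1995.

[11] C. A. J. Hurkens, A. Schrijver. On the size of systems of sets every $t$ of which have an SDR, with an application to the worst-case ratio of heuristics for packing problems. *SIAM J. Discrete Math.* 2, 1989.

[12] K. Jansen, A. Lassota, L. Rohwedder. Near-linear time algorithm for $n$-fold ILPs via color coding. ICALP 2019.

[13] A. McGregor. Finding graph matchings in data streams. APPROX 2005.

[14] H. Reinstädtler, S. M. Ferdous, A. Pothen, B. Uçar, C. Schulz. Semi-streaming algorithms for hypergraph matching. arXiv:2502.13636.

[15] M. Sviridenko, J. Ward. Large neighborhood local search for the maximum set packing problem. ICALP 2013. arXiv:1302.4347.

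[16] M. Taziki, R. Zenklusen. Improved approximation for weighted $k$-set packing via a simple two-phase approach. arXiv:2611.20724.

[17] V. G. Vizing. On an estimate of the chromatic class of a $p$-graph. *Diskret. Analiz* 3, 1964.

[18] C. Wang, D. Yu, W. Yu. A $(3/2+\varepsilon)$-approximation for weighted 3-set packing. arXiv:2611.28541.

[19] Almost tight bound for weighted $k$-set packing. Preprint, 2026. arXiv:2612.06893.

[20] Settling the approximability of $k$-set packing, $k$-dimensional matching, and $k$-matroid intersection. Preprint, 2026. arXiv:2612.07662.
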